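# A short proof of the capacity theorem for Byzantine multiple access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sangwan, Bakshi, Dey and Prabhakaran determined the capacity region of a multiple access channel in which an unknown set of users is malicious. We give a short, self-contained proof for any number of users and any adversary structure. An explicit code of exponential length, analysed with the chain rule, delivers a key of constant size. This key is reused over many blocks. The proof takes no union bound over the adversary's input sequences, and its only tail inequalities are those of Markov and Chebyshev.

## 1. The theorem

Let $W(y|x_1,\dots,x_k)$ be a memoryless channel with finite alphabets $\mathcal X_1,\dots,\mathcal X_k,\mathcal Y$. Let $\mathcal A$ be a nonempty family of subsets of $[k]=\{1,\dots,k\}$. Write $\mathcal X_J=\prod_{i\in J}\mathcal X_i$, $\mathcal X=\mathcal X_{[k]}$ and $R(J)=\sum_{i\in J}R_i$. Logarithms are binary, and distances between laws are in total variation.

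**Codes.** A *deterministic code* consists of encoders $f_i:[N_i]\to\mathcal X_i^n$ and a decoder. The adversary chooses a set $Q\in\mathcal A$, unknown to the receiver, and an *attack* $\mathbf s\in\mathcal X_Q^n$. The users in $Q^c$ are *honest* and send independent uniform messages. The *error* of the code is the maximum, over $Q$ and $\mathbf s$, of the probability that some honest user's message is decoded wrongly.

In a *randomized code*, each user also shares an independent random key with the receiver. The adversary chooses the keys of $Q$ and does not see the others. A *weak* adversary neither sees nor chooses any key. In all these models, a random attack independent of the honest messages and of the keys is a mixture of fixed attacks, so it obeys the same error bound.

A vector $R\ge0$ is *achievable* if there are codes with $N_i=\lfloor2^{nR_i}\rfloor$ and error tending to $0$. The closures of the three sets of achievable vectors satisfy
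$$\mathcal R_{\rm det}\subseteq\mathcal R_{\rm ran}\subseteq\mathcal R_{\rm weak}.$$

**The region.** Let $\mathcal R$ be the closure of the set of $R\geq 0$ such that, for some finite-valued $U$ and some law $p=p(u)\prod_ip(x_i|u)$,
$$R(J)\le\min_{q(x_Q|u)}I(X_J;Y\mid X_{Q^c\setminus J},U)\qquad\text{for all }Q\in\mathcal A,\ J\subseteq Q^c.\tag{1}$$
The information is computed under $p(u)\,q(x_Q|u)\prod_{i\notin Q}p(x_i|u)\,W(y|x)$.

**Symmetrizability.** Given $Q,Q'\in\mathcal A$, possibly equal, and a nonempty $T\subseteq(Q\cup Q')^c$, put
$$A=T\cup(Q'\setminus Q),\qquad B=T\cup(Q\setminus Q'),\qquad Z=(T\cup Q\cup Q')^c.$$
Thus $Q^c=A\sqcup Z$ and $Q'^c=B\sqcup Z$. The pair $(W,\mathcal A)$ is *symmetrizable* if, for some such $(Q,Q',T)$, there are conditional laws $\sigma,\sigma'$ with
$$\sum_{s\in\mathcal X_Q}\sigma(s|b)\,W(y|a,z,s)=\sum_{s'\in\mathcal X_{Q'}}\sigma'(s'|a)\,W(y|b,z,s')\tag{2}$$
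for all $a\in\mathcal X_A$, $b\in\mathcal X_B$, $z\in\mathcal X_Z$ and $y\in\mathcal Y$.

**Theorem** ([1, Theorems 7 and 8]).

* **(a)** $\mathcal R_{\rm ran}=\mathcal R_{\rm weak}=\mathcal R$.
* **(b)** If $(W,\mathcal A)$ is not symmetrizable, then $\mathcal R_{\rm det}=\mathcal R$, and this region has nonempty interior.
* **(c)** If (2) holds for $(Q,Q',T)$, then $R(T)=0$ on $\mathcal R_{\rm det}$. In particular, $\mathcal R_{\rm det}$ has empty interior.

The three-user results [1, Theorems 1 and 3] are a special case; see Section 7.

## 2. Earlier proofs and what is new

For one sender and a jammer, Ahlswede [2] showed that the deterministic capacity is either zero or equal to the randomized capacity. Csiszár and Narayan [3] proved that it is positive when the channel is not symmetrizable. The results for two senders and a jammer are due to Jahn [4], Gubner [5], and Ahlswede and Cai [6]. See [7] for a recent survey. I know of no proof of the Byzantine theorem other than those in [1].

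For general $k$, the achievability proof in [1] has three main parts.

1. It constructs a deterministic code of positive rate. This needs a codebook lemma with doubly exponential concentration, a union bound over all attacks, and an analysis of joint types.
2. It constructs randomized codes from a many-user extension of Jahn's theorem, which it states without proof.
3. It reduces each key to $n^2$ values, by another concentration argument and another union bound over attacks.

The separate three-user proof in [1] uses concentration for dependent variables and a long case analysis.

**The new point is that no positive-rate code has to be constructed first.** For a fixed target error, one key of constant size serves any number of blocks, by Markov's inequality. So the code that delivers the key may be arbitrarily inefficient. We use the code whose columns list all possible input patterns, and show directly that it works (Lemma 1). This replaces part 1 and removes part 3. Part 2 is proved here in full (Lemma 2).

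Several ingredients are borrowed.

* The all-patterns code is the *long code* of Bellare, Goldreich and Sudan [8].
* The choice of the set $D$ in Lemma 1 is a form of the wringing argument of Dueck and Ahlswede (see [9]) and of Tao's entropy argument [10].
* Comparing hypotheses in pairs, with a gap obtained by compactness, follows [3, 1].
* The random tags in Lemma 2 come from [1], and sending the key in a prefix comes from [2].
* Boche and Nötzel [11] showed that constant-size keys suffice at fixed error for a single sender. We obtain them by ordinary concatenation with a Gilbert code.
* The two converses are the standard ones, included for completeness.

We assume only textbook facts [12]: the chain rule, the inequalities of Fano and Pinsker, and elementary counting of types.

## 3. The long code

**Lemma 1.** If $(W,\mathcal A)$ is not symmetrizable, then for every $M$ there is a deterministic code with $M$ messages per user, length $|\mathcal X|^M$ and error $O(1/M)$.

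The idea is that, at a random time, the letters of all the codewords are independent random variables. The adversary's letter has bounded entropy, so it can be informative about only boundedly many of them.

*Proof.* We may assume $|\mathcal X|\ge2$. Otherwise (2) is automatic, so the hypothesis says that no user is ever honest.

**Encoding.** Index the time slots by all tables
$$c=(c_{i,m})_{(i,m)\in[k]\times[M]},\qquad c_{i,m}\in\mathcal X_i .$$
To send message $m$, user $i$ transmits $c_{i,m}$ in slot $c$. Let $C$ be a uniformly random table. Its entries are independent.

**Decoding.** A *claim* is a set $E=\{(i,m_i):i\notin Q\}$ with $Q\in\mathcal A$. It specifies who is honest and what they sent. If it is true, the honest inputs in slot $c$ are $c_E$. Two claims *conflict* if they assign different messages to some user.

For conflicting claims $E,F$, let $\mathcal P(E,F)$ be the set of laws of $(C_{E\cup F},Y)$ obtained from
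$$S\sim\sigma(\cdot\mid C_{F\setminus E}),\qquad Y\sim W(\cdot\mid C_E,S),$$
as $\sigma$ ranges over all conditional laws. Here $S$ is the input of the users that $E$ declares malicious. The set $\mathcal P(E,F)$ is compact.

Let $Q,Q'$ be the malicious sets of $E,F$, and let $T$ be the set of users to which they assign different messages. Then $c_{E\setminus F}$, $c_{F\setminus E}$ and $c_{E\cap F}$ are exactly the variables $a,b,z$ of (2). Every value of $(a,b,z)$ has positive probability. A common element of $\mathcal P(E,F)$ and $\mathcal P(F,E)$ would therefore give (2), so these sets are disjoint.

Up to relabelling, the two sets depend only on $(Q,Q',T)$. Hence their distance always exceeds $4\delta$, for some $\delta>0$ **independent of $M$**.

The receiver *accepts* $E$ if, for every $F$ conflicting with $E$, the empirical law of $(c_{E\cup F},y_c)$ over all slots is within $2\delta$ of $\mathcal P(E,F)$. By the triangle inequality, accepted claims never conflict. For each user, the receiver outputs the message that the accepted claims assign to that user, or $1$ if there is none. It remains to show that the true claim is accepted with probability $1-O(1/M)$.

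**A small exceptional set.** Fix $Q$ and an attack, and let $S$ be the adversary's letter in slot $C$. Put $\gamma=\delta^2/k$, and choose $D\subseteq[k]\times[M]$ to maximize
$$I(C_D;S)-\gamma|D|.$$
Comparison with the empty set gives $|D|\le\gamma^{-1}\log|\mathcal X|$. The set $D$ does not depend on the honest messages. So the true claim meets $D$ with probability at most $|D|/M=O(1/M)$.

Now fix a true claim $E$ disjoint from $D$, and any conflicting claim $F$. Then
$$\begin{aligned}
I(C_E;\,C_{F\setminus E},S)&\le I(C_E;S\mid C_D,C_{F\setminus E})\\
&\le I(C_{E\cup F};S\mid C_D)\\
&\le 2k\gamma=2\delta^2 .
\end{aligned}$$
The first inequality holds because $C_E$ is independent of $(C_D,C_{F\setminus E})$. The second is the chain rule. The third compares $D$ with $D\cup E\cup F$, which has at most $2k$ more elements.

By Pinsker's inequality, the joint law of $C_E$ and $(C_{F\setminus E},S)$ is within $\delta$ of the product of their laws. Apply $W$ to both. It follows that the law of $(C_{E\cup F},Y)$, where $Y$ is the output in slot $C$, is within $\delta$ of $\mathcal P(E,F)$.

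**Channel noise.** This last law is the mean of the empirical law that the receiver examines. Outputs in different slots are independent, so each entry of the empirical law has variance at most $|\mathcal X|^{-M}$. There are at most $|\mathcal X|^2|\mathcal Y|$ entries and at most $|\mathcal A|M^k$ claims $F$. By Chebyshev's inequality, all these empirical laws are within $\delta$ of their means, except with probability $O(M^k|\mathcal X|^{-M})=O(1/M)$. When they are, $E$ is accepted. ∎

## 4. A randomized code for one block

Call $R$ *regular* if it satisfies (1) for a law $p$ with rational probabilities.

**Lemma 2.** Let $R$ be regular, $0<\theta<1/3$ and $\varepsilon>0$. For arbitrarily large $\ell$ there is a randomized code of length $\ell$, with $N_i=\lceil2^{(1-3\theta)\ell R_i}\rceil$ messages, having the following properties.

1. The key of user $i$ is a pair $(G_i,\tau_i)$ of independent finite-valued variables with rational laws.
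2. For every $Q$, every attack and every fixed tuple of honest messages, the error probability is at most $\varepsilon$.
3. This bound holds even if the keys of $Q$ are correlated with the honest keys, provided that $(G_1,\dots,G_k)$, $\tau_{Q^c}$ and the channel noise remain independent.

*Proof.* Take $\ell$ such that some sequence $\mathbf u$ of length $\ell$ has type $p(u)$. Put $v_i=\lceil2^{\theta\ell R_i}\rceil$.

The *codebook* $G_i$ has a word $G_i(m,h)$ for each index $(m,h)\in[N_i]\times[v_i]$. All letters are independent, and those at time $t$ have law $p(x_i|u_t)$. The *tag table* $\tau_i:[N_i]\to[v_i]$ is a uniformly random function. To send $m$, user $i$ transmits $G_i(m,\tau_i(m))$.

Hats will denote empirical quantities. For each $Q'\in\mathcal A$, the receiver looks for a tuple of indices $(m_i,h_i)_{i\notin Q'}$ whose words satisfy
$$\hat I(\mathbf x_J;\mathbf y\mid\mathbf x_{Q'^c\setminus J},\mathbf u)\ge(1-\theta)R(J)\qquad\text{for all }J\subseteq Q'^c.\tag{3}$$
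If there is exactly one such tuple, its entries become *candidates*. For user $i$, the receiver outputs the message of the first candidate $(m,h)$ with $h=\tau_i(m)$, or $1$ if there is none.

We make three estimates as $\ell\to\infty$, each uniform in the attack and the messages. The first two concern the search with $Q'=Q$, which uses only honest codebooks.

*The true tuple passes.* Let $q(s|u)$ be the empirical conditional law of the attack given $\mathbf u$. The joint type of $(\mathbf u,\mathbf x_{Q^c},\mathbf y)$ has mean
$$p(u)\prod_{i\notin Q}p(x_i|u)\sum_sq(s|u)W(y|x_{Q^c},s),$$
and each entry has variance at most $1/\ell$. By Chebyshev's inequality, uniform continuity of information, and (1), the tests (3) hold with probability tending to $1$. Tests with $R(J)=0$ hold automatically.

*No other tuple passes.* Consider the tuples that differ from the true one exactly on $J\ne\varnothing$. A user of rate zero has only one index, so we may assume $R(J)>0$. There are at most $4^k2^{(1-2\theta)\ell R(J)}$ such tuples.

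For each of them, $\mathbf x_J$ is independent of $\mathbf w=(\mathbf y,\mathbf x_{Q^c\setminus J})$. Fix $\mathbf w$. At most $2^{\ell\hat H(\mathbf x_J|\mathbf w,\mathbf u)}$ sequences $\mathbf x_J$ have a given joint type with $(\mathbf w,\mathbf u)$, and each has probability at most $2^{-\ell\hat H(\mathbf x_J|\mathbf u)}$. A joint type satisfying (3) therefore has probability at most
$$2^{-\ell\hat I(\mathbf x_J;\mathbf w|\mathbf u)}\le2^{-(1-\theta)\ell R(J)}.$$
There are polynomially many types. So the probability that any of these tuples passes is at most $\mathrm{poly}(\ell)\,2^{-\theta\ell R(J)}\to0$.

Thus the true index of every honest user is a candidate with probability tending to $1$.

*Wrong messages have wrong tags.* Let user $i$ be honest, with message $m_i$. The candidates are determined by the codebooks and $\mathbf y$, which are jointly independent of $(\tau_i(m))_{m\ne m_i}$. User $i$ has at most $|\mathcal A|$ candidates. Hence one of them has a wrong message and a valid tag with probability at most $|\mathcal A|/v_i$. This tends to $0$ if $R_i>0$. If $R_i=0$, there is no wrong message.

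The tables $\tau_Q$ play no part in decoding honest users. So all three estimates hold under the hypothesis of property 3. ∎

## 5. Achievability

### 5.1 It suffices to treat regular vectors

The right side of (1) is continuous in $p$. So if $R$ satisfies (1), then $(1-\theta)R$ is regular for every $0<\theta<1$. Regular vectors are therefore dense in $\mathcal R$.

Suppose that $(W,\mathcal A)$ is not symmetrizable, and take $U$ constant and the inputs uniform. If the right side of (1) vanished for some $Q$ and some $J\neq\varnothing$, then for the minimizing $q$ the channel $\sum_sq(s)W(y|x_{Q^c},s)$ would not depend on $x_J$. That is (2) with $Q'=Q$, $T=J$ and $\sigma=\sigma'=q$. Hence all sufficiently small vectors satisfy (1), and **$\mathcal R$ has nonempty interior**.

The minimum in (1) is taken separately for each $u$. Adding a coin toss to $U$ thus shows that the vectors satisfying (1) for some $p$ form a convex set. In the non-symmetrizable case, it follows that regular vectors with all coordinates positive are dense in $\mathcal R$.

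Fix a regular $R$ and $0<\theta<1/7$. We show that $R'=(1-7\theta)R$ is achievable.

### 5.2 Reusing the key

Fix $\varepsilon>0$. Take the code of Lemma 2 with error at most $\theta\varepsilon$, and with $\ell$ so large that $\theta\ell R_i\ge1$ whenever $R_i>0$. **This code and its key sets now stay fixed.**

Let $\mathcal C_i\subseteq[N_i]^L$ be a maximal set with pairwise Hamming distances greater than $2\theta L$. The balls of radius $2\theta L$ around its words cover $[N_i]^L$, and each has at most $2^LN_i^{2\theta L}$ points. So $|\mathcal C_i|\ge 2^{-L}N_i^{(1-2\theta)L}$, and hence
$$\log|\mathcal C_i|\ge(1-6\theta)L\ell R_i.\tag{4}$$
(For $R_i=0$ this is trivial.)

User $i$ sends a word of $\mathcal C_i$ in $L$ blocks, one symbol per block, **using the same key in every block**. The receiver decodes each block and then takes the nearest word of $\mathcal C_i$.

For any attack and any fixed messages, the expected number of blocks with an error for some honest user is at most $\theta\varepsilon L$. By Markov's inequality, there are more than $\theta L$ such blocks with probability at most $\varepsilon$. Otherwise all honest words are recovered. No independence between blocks is needed.

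For any constant $n_0$, take $L=\lfloor(n-n_0)/\ell\rfloor$ and pad to length $n$. By (4), $|\mathcal C_i|\ge\lfloor2^{nR'_i}\rfloor$ for all large $n$. Surplus words may be discarded, because the error bound holds for all fixed messages. As $\varepsilon$ was arbitrary, $R'$ is achievable. Letting $\theta\to0$ gives $\mathcal R\subseteq\mathcal R_{\rm ran}$.

### 5.3 Sending the key

Now assume that $(W,\mathcal A)$ is not symmetrizable and that all $R_i>0$. Choose $M$ so that the long code has error at most $\varepsilon$, and so that each $G_i$ and each $\tau_i$ can be generated from a uniform element of $[M]$. Any large multiple of the denominators of their laws will do.

Give user $i$ the message set $[M]\times[M]\times\mathcal C_i$. To send $(\alpha_i,\beta_i,w_i)$, it transmits

1. $\alpha_i$ with the long code;
2. $\beta_i$ with a second use of the long code;
3. $w_i$ with the code of Section 5.2 and the key $(G_i(\alpha_i),\tau_i(\beta_i))$.

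This encoder is deterministic, and the two prefixes have constant total length $n_0=2|\mathcal X|^M$. The receiver decodes the prefixes separately and uses the resulting keys to decode the rest.

Compare it with an ideal receiver that uses the true keys of the honest users and the decoded keys of $Q$. The two use the same keys except with probability at most $2\varepsilon$.

The decoded keys of $Q$ may be correlated with the honest keys, which is why we use two prefixes. All the ideal receiver's codebooks are functions of $\alpha_{Q^c}$ and the noise in the first prefix. They are therefore independent of the honest tag tables, the words $w_i$ and the later noise. Property 3 of Lemma 2 applies to every block, so by Section 5.2 the ideal receiver errs with probability at most $\varepsilon$. The deterministic code has error at most $3\varepsilon$.

To get exactly $\lfloor2^{nR_i'}\rfloor$ messages, first shrink $\mathcal C_i$ to $\lceil\lfloor2^{nR_i'}\rfloor/M^2\rceil$ words. Then delete the surplus messages, of which there are fewer than $M^2$. For large $n$, this last step removes at most half of each user's messages, so it multiplies the error by at most $2^k$.

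Thus $R'$ is achievable by deterministic codes. By Section 5.1, $\mathcal R\subseteq\mathcal R_{\rm det}$.

## 6. The converses

**The inclusion $\mathcal R_{\rm weak}\subseteq\mathcal R$.** Take a code of length $n$ with error $\varepsilon$ against the weak adversary. Let $U$ be uniform on $[n]$. Let $p(x_i|t)$ be the law of user $i$'s letter at time $t$, under a uniform message and a random key. This $p$ does not depend on $Q$ or $J$.

Fix $Q$ and $J$, put $K=Q^c\setminus J$, and let $q$ attain the minimum in (1). Let the adversary send independent letters with laws $q(\cdot|t)$. The channel from the honest inputs to the output is then memoryless. Write $\kappa$ for the tuple of all keys and $m_i$ for the random messages. Fano's inequality gives
$$\begin{aligned}
(1-\varepsilon)\sum_{i\in J}\log N_i-1&\le I(m_J;Y^n\mid m_K,\kappa)\\
&\le\sum_{t=1}^n\big[H(Y_t|X_{K,t})-H(Y_t|X_{Q^c,t})\big]\\
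&=n\,I(X_J;Y\mid X_K,U).
\end{aligned}$$
If $R$ is achievable and $0<\theta<1$, a sufficiently long code therefore shows that $(1-\theta)R$ satisfies (1). Hence $R\in\mathcal R$. Together with Section 5, this proves (a) and (b).

**Part (c).** Suppose (2) holds, and take any deterministic code. Draw independent uniform message tuples $m_A,m'_B,m_Z$, with codewords $\mathbf a,\mathbf b,\mathbf z$. Consider two scenarios.

* The users in $Q^c$ send $(\mathbf a,\mathbf z)$, while $Q$ passes $\mathbf b$ letter by letter through $\sigma$.
* The users in $Q'^c$ send $(\mathbf b,\mathbf z)$, while $Q'$ passes $\mathbf a$ letter by letter through $\sigma'$.

In each, the attack is independent of the honest messages. By (2), the conditional law of the output given $(m_A,m'_B,m_Z)$ is the same in both. The receiver must output $m_T$ in the first scenario and $m'_T$ in the second. So the two error probabilities sum to at least
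$$\Pr(m_T\ne m'_T)=1-\prod_{i\in T}N_i^{-1}.$$
The error of the code is thus at least $1/4$ unless $N_i=1$ for all $i\in T$. This proves (c) and completes the proof of the theorem. ∎

## 7. Comparison with the conventions of [1]

**Three users.** Take $\mathcal A=\{\{1\},\{2\},\{3\}\}$. A malicious user may behave honestly, so the error when all are honest is at most the sum of the other three errors.

The three conditions of [1] are the three forms of (2): $Q=Q'$ with $|T|=2$, $Q=Q'$ with $|T|=1$, and $Q\neq Q'$. The first two are stated there with $\sigma=\sigma'$. This loses nothing: when $Q=Q'$, swapping $a$ and $b$ in (2) and adding shows that $(\sigma+\sigma')/2$ works on both sides.

**Keys.** The formal definition in [1] identifies a key with the random encoding map. Our key sets do not grow with $n$. Each user can therefore spell out its key in a constant number of extra letters, which makes the key a function of the encoding map. A user with a one-letter alphabet needs no key, since it has rate zero or is never honest.

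**The alphabet of $U$.** The proofs in [1], like ours, establish the theorem with $U$ of unrestricted finite range. By Carathéodory's theorem, $d+1$ values suffice if (1) consists of $d$ inequalities. It is remarked in [1], without proof, that $6$ values suffice for three users and $2^k$ in general. The appendix shows that these two constants are too small, so they cannot be added to the theorem.

## Appendix: three users can require nine values of $U$

This example is not used in the proof. Let $\mathcal A$ consist of the three singletons. There are nine *modes* $(l,r)\in[3]^2$. Each input consists of a vote for a mode, a switch in $\{0,1,2\}$, and $6b$ data bits.

If the three votes are distinct, the output is a constant. Otherwise let $(l,r)$ be the majority vote, and let $i<j$ be the users other than $l$. The output shows the mode, the switch of $l$, and all the data, except for the following damage when that switch is nonzero.

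| $r$ | Damage | Loss for $Q=\{l\}$ and $J=\{i\},\{j\},\{i,j\}$ |
|---|---|---|
| 1 | Erase the first $3b$ bits of $i$ | $(3,0,3)$ |
| 2 | Erase the first $2b$ bits of $i$ (switch 1) or $j$ (switch 2) | $(2,2,2)$ |
| 3 | Replace the data of $i$ and $j$ by their XOR | $(0,0,6)$ |

Losses are measured from $6b|J|$, in units of $b$. The nine modes give linearly independent loss vectors in $\mathbb R^9$, each with sum $6$.

Put $e=(\frac34,\frac12,\frac14)$ and $R_i=b(6-e_i)$. This vector tolerates losses $(e_i,e_j,e_i+e_j)$, which sum to $6$ over the nine constraints. These losses are attained exactly if everyone votes for $U$, with zero switches and uniform data, and $U$ takes the values $(l,1),(l,2),(l,3)$ with probabilities $(e_i-e_j)/3,\ e_j/2,\ e_j/6$. So $R\in\mathcal R$.

The region with at most eight values of $U$ is closed, by compactness. Suppose it contains $R$ for arbitrarily large $b$, and pass to a limit of the laws of $U$ and the votes. Let $\lambda_\mu$ be the probability that all three vote for mode $\mu$, and put $\eta=1-\sum_\mu\lambda_\mu$.

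Let the adversary vote uniformly, send zero data, and use switch $2$ if $J=\{j\}$ and switch $1$ otherwise. When the honest votes differ, the output is constant with probability $7/9$. Votes and switches carry only $O(1)$ bits. So the total limiting loss is at least $6(1-\eta)+24\cdot\frac79\eta$.

This forces $\eta=0$ and makes all nine constraints tight. By linear independence, the $\lambda_\mu$ are the nine positive weights above. But conditionally independent votes that always agree are functions of $U$. So $U$ takes at least nine values, a contradiction.
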